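# A SHORT PROOF OF THE STABILITY BOUND FOR AVERAGED CLASSIFIERS

Claude

*Autonomous unpublished manuscript*

We revisit the classifier of Freund, Mansour and Schapire, which takes an exponentially weighted vote over a hypothesis class and abstains when the vote is close. Their main theorem says that the log ratio of the vote stays near its population value, with a bound that does not involve the class. We prove this theorem, with the same constants, from Hoeffding's lemma for a single hypothesis, the convexity of a power function and Markov's inequality. The proof needs neither McDiarmid's inequality nor any estimate of the expected log ratio, and it applies unchanged to infinite classes. We also give a short proof of a sharper form of their comparison with the best hypothesis.

**1. Introduction.** Suppose that a learner has a class $\mathcal H$ of binary classifiers and a sample of $m$ labeled examples. When $\mathcal H$ is large, the hypothesis with the fewest training mistakes may owe its rank to luck, and its predictions may change from one sample to the next. An alternative is to let all of the hypotheses vote, with weights that decay exponentially in their training errors.

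Freund, Mansour and Schapire [3] showed that such a vote is stable however large the class is. On any fixed instance, the normalized log ratio of the weights on the two sides is very likely to be near the value it would have if the true errors were known. A classifier that abstains on close votes therefore rarely contradicts the ideal vote. This is the central theorem of their paper, and our aim is to prove it more simply.

The proof in [3], which is the only one we know, studies the logarithm of the total weight on one side of the vote. It has three parts. The first checks a bounded-differences condition and invokes McDiarmid's inequality [9], which rests on a martingale argument, to show that this logarithm is concentrated around its mean. The second bounds the mean from below, using the convexity of the log-sum-exp function. For infinite classes this part is supplemented by a discretization and a limit. The third bounds the mean from above, using Jensen's inequality and Hoeffding's lemma.

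We show that a variant of the third part does the work of all three. The empirical weight of a set of hypotheses, divided by its true weight, is an average of one-hypothesis terms with *nonrandom* coefficients. Every convex power of this ratio is therefore controlled by Hoeffding's lemma. A negative power gives the lower tail, and a power greater than one gives the upper tail. The powers between zero and one are not convex, but shifting the exponent past them costs only the additive term that already appears in the theorem.

The ingredients are all familiar. Hoeffding [6, Section 5] used Jensen's inequality to transfer exponential moment bounds to averages of dependent variables. Bounding positive and negative moments of a partition function in this way is known in the study of random polymers; see Janjigian [7, Lemma B.2] for a close relative of our Lemma 1. Weighting hypotheses by their true errors to obtain a reference distribution is the basis of Catoni's localized PAC-Bayesian bounds [2]. Our contribution is the observation that, with a suitable pair of exponents, this argument gives the theorem of [3] for all values of its parameters. Among later works, Balsubramani and Freund [1] obtain abstention guarantees from the PAC-Bayesian theorem, but for a different, transductive rule. Maurer [8] gives short proofs of generalization bounds for a hypothesis drawn from the exponential weights. For bounded losses he too handles the total weight by bounded differences.

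Section 2 recalls the algorithm, and Section 3 contains the new proof. Section 4 compares the vote with the best hypothesis. Section 5 comments on the proof and combines the results, and Section 6 treats infinite classes.

**2. The algorithm.** We keep the notation of [3]. The sample $S=((x_1,y_1),\dots,(x_m,y_m))$ consists of independent draws from a distribution $D$ on $X\times\{-1,+1\}$. The class $\mathcal H$ consists of maps from $X$ to $\{-1,+1\}$, and it is finite until Section 6. The true and empirical errors of $h$ are

$$\varepsilon(h)\doteq\Pr_{(x,y)\sim D}[h(x)\ne y],\qquad \hat\varepsilon(h)\doteq\frac1m\sum_{i=1}^m\mathbf 1[h(x_i)\ne y_i].$$

Given $\eta>0$, a set $\mathcal K\subseteq\mathcal H$ has true and empirical weights

$$Z(\mathcal K)\doteq\sum_{h\in\mathcal K}e^{-\eta\varepsilon(h)},\qquad \hat Z(\mathcal K)\doteq\sum_{h\in\mathcal K}e^{-\eta\hat\varepsilon(h)}.$$

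An instance $x$ splits the class into the two sets $\mathcal H_s\doteq\{h:h(x)=s\}$, $s=\pm1$. The *true* and *empirical log ratios* at $x$ are

$$\ell(x)\doteq\frac1\eta\ln\frac{Z(\mathcal H_{+1})}{Z(\mathcal H_{-1})},\qquad \hat\ell(x)\doteq\frac1\eta\ln\frac{\hat Z(\mathcal H_{+1})}{\hat Z(\mathcal H_{-1})}.$$

Given a threshold $\Delta\ge0$, the algorithm outputs $\hat p(x)=\operatorname{sign}(\hat\ell(x))$ if $|\hat\ell(x)|>\Delta$. Otherwise it abstains, which we write as $\hat p(x)=0$.

If the vote on $x$ is unanimous, the two log ratios have the same infinite value for every sample, and we read their difference as zero. We take $\operatorname{sign}(0)$ to be a fixed one of the two labels. The convention $\operatorname{sign}(0)=0$ is covered in Section 5.

**3. Analysis of the algorithm.** The two statements to be proved are Theorems 1 and 2 of [3]. The first is the stability bound for a fixed instance.

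THEOREM 1. *For every $D$, $\mathcal H$ and $x$, all $\lambda,\eta>0$ and each $s\in\{-1,+1\}$,*

$$\Pr_{S\sim D^m}\left[s(\ell(x)-\hat\ell(x))\ge2\lambda+\frac\eta{8m}\right]\le2e^{-2\lambda^2m}.$$

The second is its consequence for a random test instance.

THEOREM 2. *Let $0<\delta<1$, $\eta>0$ and*

$$\Delta=2\sqrt{\frac{\ln(\sqrt2/\delta)}m}+\frac\eta{8m}.$$

*Then, except on a set of samples of probability at most $\delta$,*

$$\Pr_{(x,y)\sim D}[\hat p(x)\ne0\text{ and }\hat p(x)\ne\operatorname{sign}(\ell(x))]\le\delta.$$

The only fact about the sample that we use is Hoeffding's lemma [6]: for each fixed $h$ and every real $t$,

$$\mathrm E\big[e^{t(\varepsilon(h)-\hat\varepsilon(h))}\big]\le e^{t^2/(8m)}.\tag{1}$$

Its short proof is recalled in the Appendix. For a nonempty set $\mathcal K\subseteq\mathcal H$, define

$$G(\mathcal K)\doteq\frac1\eta\ln\frac{\hat Z(\mathcal K)}{Z(\mathcal K)}.$$

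For a single hypothesis, $G(\{h\})=\varepsilon(h)-\hat\varepsilon(h)$. The following lemma says that, outside one interval of values of $t$, every set obeys the same bound as a single hypothesis.

LEMMA 1. *If $t\le0$ or $t\ge\eta$, then $\mathrm E[e^{tG(\mathcal K)}]\le e^{t^2/(8m)}$.*

PROOF. The numbers $P(h)=e^{-\eta\varepsilon(h)}/Z(\mathcal K)$ sum to one over $\mathcal K$ and do not depend on the sample. Since $t/\eta\notin(0,1)$, the function $z\mapsto z^{t/\eta}$ is convex on $(0,\infty)$. Hence

$$e^{tG(\mathcal K)}=\left(\sum_{h\in\mathcal K}P(h)\,e^{\eta(\varepsilon(h)-\hat\varepsilon(h))}\right)^{t/\eta}\le\sum_{h\in\mathcal K}P(h)\,e^{t(\varepsilon(h)-\hat\varepsilon(h))}.$$

Take expectations and apply (1). □

PROOF OF THEOREM 1. We may assume that the vote is not unanimous. By the definitions,

$$s(\ell(x)-\hat\ell(x))=G(\mathcal H_{-s})-G(\mathcal H_s).\tag{2}$$

Let $a=4\lambda m$ and $b=a+\eta$. Markov's inequality and Lemma 1, first with $t=-a$ and then with $t=b$, give

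$$\Pr[G(\mathcal H_s)\le-\lambda]\le\exp\left(\frac{a^2}{8m}-a\lambda\right)=e^{-a\lambda/2},$$

$$\Pr\left[G(\mathcal H_{-s})\ge\lambda+\frac\eta{8m}\right]\le\exp\left(\frac{b(b-\eta)}{8m}-b\lambda\right)=e^{-b\lambda/2}.$$

Both bounds are at most $e^{-2\lambda^2m}$. If the quantity in (2) is at least $2\lambda+\eta/(8m)$, then one of these two events occurs. □

The passage to a random instance is the averaging argument of [3].

PROOF OF THEOREM 2. Let $\lambda=\sqrt{\ln(\sqrt2/\delta)/m}$, so that $\Delta=2\lambda+\eta/(8m)$ and $2e^{-2\lambda^2m}=\delta^2$. Fix $x$ and let $s=\operatorname{sign}(\ell(x))$, which does not depend on the sample. If $\hat p(x)=-s$, then $s(\ell(x)-\hat\ell(x))>\Delta$, and by Theorem 1 this has probability at most $\delta^2$. Averaging over $x$ gives

$$\mathop{\mathrm E}_{S\sim D^m}\left[\Pr_{(x,y)\sim D}[\hat p(x)=-\operatorname{sign}(\ell(x))]\right]\le\delta^2.$$

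By Markov's inequality, the inner probability exceeds $\delta$ with probability at most $\delta$. □

**4. Performance relative to the best hypothesis.** Stability is useful because the ideal vote is accurate. In [3] this is shown by dividing the hypotheses into strong and weak ones. The division can be avoided by combining two standard facts. One is the Markov bound of a vote's error by the average error of its voters (see [4, Remark 6]). The other is that this average is nearly optimal under exponential weights.

THEOREM 3. *Let $\epsilon=\min_{h\in\mathcal H}\varepsilon(h)$. For all $\eta>0$ and $\Delta\ge0$,*

$$\Pr_{(x,y)\sim D}[y\ell(x)\le2\Delta]\le(1+e^{2\Delta\eta})\left(\epsilon+\frac{\ln|\mathcal H|}\eta\right).$$

PROOF. Let $P(h)=e^{-\eta\varepsilon(h)}/Z(\mathcal H)$ and $\bar\varepsilon=\sum_hP(h)\varepsilon(h)$. The hypotheses that err on $(x,y)$ have total $P$-weight $1/(1+e^{\eta y\ell(x)})$, and the mean of this weight under $D$ is $\bar\varepsilon$. By Markov's inequality,

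$$\Pr_{(x,y)\sim D}[y\ell(x)\le2\Delta]\le(1+e^{2\Delta\eta})\,\bar\varepsilon.$$

By convexity of the exponential,

$$e^{\eta\bar\varepsilon}\le\sum_{h\in\mathcal H}P(h)e^{\eta\varepsilon(h)}=\frac{|\mathcal H|}{Z(\mathcal H)}\le|\mathcal H|e^{\eta\epsilon}.\tag{3}$$

Thus $\bar\varepsilon\le\epsilon+(\ln|\mathcal H|)/\eta$. □

Theorem 4 of [3] assumes $\Delta\eta\le1/2$ and $\gamma\ge\ln(8|\mathcal H|)/\eta$, and it bounds the same probability by

$$(1+e^{2\Delta\eta})\big(1+2|\mathcal H|e^{\eta(2\Delta-\gamma)}\big)(\epsilon+\gamma).$$

Theorem 3 implies this, since $\gamma>(\ln|\mathcal H|)/\eta$ and the middle factor exceeds one.

**5. Discussion.** The restriction on $t$ in Lemma 1 cannot be dropped. For example, let $\mathcal K=\{h,-h\}$ with $\varepsilon(h)=1/2$. Then $G(\mathcal K)=\eta^{-1}\ln\cosh(\eta(\hat\varepsilon(h)-1/2))$ has positive mean, so the bound fails for small positive $t$. This restriction is the source of the term $\eta/(8m)$. For one hypothesis, the usual proof of Hoeffding's inequality takes $t=\pm4\lambda m$. For a set, the negative choice is always allowed, and the positive choice becomes allowed once we add $\eta$ to it. Raising the threshold by $\eta/(8m)$ pays for the addition.

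The leading factor in Theorem 1 can be removed by combining exponential moments in place of a union bound, a device discussed by Grünwald, Pérez-Ortiz and Mhammedi [5].

COROLLARY 1. *The probability in Theorem 1 is at most $e^{-2\lambda^2m}$.*

PROOF. With $a$ and $b$ as before, Jensen's inequality and Lemma 1 give

$$\mathrm E[e^{aG(\mathcal K)}]\le\big(\mathrm E[e^{bG(\mathcal K)}]\big)^{a/b}\le e^{ab/(8m)}.$$

Let $Y$ be the quantity in (2). By the Cauchy–Schwarz inequality,

$$\mathrm E[e^{aY/2}]\le\big(e^{ab/(8m)}e^{a^2/(8m)}\big)^{1/2}=e^{(a/2)(\lambda+\eta/(8m))}.$$

Markov's inequality now gives $\Pr[Y\ge2\lambda+\eta/(8m)]\le e^{-a\lambda/2}=e^{-2\lambda^2m}$. □

Take $\Delta$ as in Theorem 2. Applying Corollary 1 with both signs, and averaging over $x$ as before, shows that with probability at least $1-\delta$ over the sample,

$$\Pr_{(x,y)\sim D}\big[|\ell(x)-\hat\ell(x)|\ge\Delta\big]\le\delta.\tag{4}$$

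If $\ell(x)=0$ and the algorithm does not abstain, then $|\ell(x)-\hat\ell(x)|>\Delta$. So (4) gives Theorem 2 under the convention $\operatorname{sign}(0)=0$ as well.

We can also read off the overall guarantees of the algorithm. Wherever $|\ell(x)-\hat\ell(x)|<\Delta$, a mistake forces $y\ell(x)\le0$, and an abstention forces $y\ell(x)\le2\Delta$. By Theorem 3, every sample satisfying (4) has

$$\Pr_{(x,y)\sim D}[\hat p(x)=-y]\le2\left(\epsilon+\frac{\ln|\mathcal H|}\eta\right)+\delta,$$

$$\Pr_{(x,y)\sim D}[\hat p(x)=0]\le(1+e^{2\Delta\eta})\left(\epsilon+\frac{\ln|\mathcal H|}\eta\right)+\delta.$$

**6. Infinite hypothesis classes.** Following [3, Section 7], equip $\mathcal H$ with a probability measure $\mu$ and set

$$Z(\mathcal K)=\int_{\mathcal K}e^{-\eta\varepsilon(h)}\,d\mu,\qquad \hat Z(\mathcal K)=\int_{\mathcal K}e^{-\eta\hat\varepsilon(h)}\,d\mu.$$

We take $(h,x)\mapsto h(x)$ to be jointly measurable, so that expectations may be exchanged with integrals over $\mathcal H$, as they are in [3]. A vote now counts as unanimous if one side has measure zero.

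For $\mu(\mathcal K)>0$, let $P$ be the probability measure on $\mathcal K$ with density $e^{-\eta\varepsilon(h)}/Z(\mathcal K)$. The proof of Lemma 1 uses Jensen's inequality only for a function of one real variable, so it holds with integrals in place of sums. Theorems 1 and 2 and Corollary 1 follow exactly as before, with no discretization.

For Theorem 3, choose any $\epsilon$ such that $V_\epsilon\doteq\mu(\{h:\varepsilon(h)\le\epsilon\})$ is positive. Then (3) becomes $e^{\eta\bar\varepsilon}\le1/Z(\mathcal H)\le e^{\eta\epsilon}/V_\epsilon$. The theorem therefore holds with $1/V_\epsilon$ in place of $|\mathcal H|$, which implies Theorem 7 of [3].

**7. Conclusions.** The stability of the exponentially weighted vote follows, by one use of convexity, from the moment bound for a single hypothesis. There is no need to track how the vote responds to the replacement of an example. Indeed, independence of the examples enters only through (1), so Theorem 1 holds for any sampling scheme and any loss, bounded or not, that satisfy (1). We have kept $\eta$ fixed throughout and have not revisited the supplementary bounds of [3, Section 6], which are uniform in $\eta$.

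## APPENDIX: PROOF OF (1)

This is Hoeffding's argument [6]. Let $p=\varepsilon(h)$, let $B$ be a Bernoulli variable with mean $p$, and put

$$\varphi(u)=\ln\mathrm E[e^{u(p-B)}]=up+\ln(1-p+pe^{-u}).$$

With $r=pe^{-u}/(1-p+pe^{-u})\in[0,1]$, we have $\varphi'(u)=p-r$ and $\varphi''(u)=r(1-r)\le1/4$. Since $\varphi(0)=\varphi'(0)=0$, it follows that $\varphi(u)\le u^2/8$. By independence, the left side of (1) equals $e^{m\varphi(t/m)}$, which is at most $e^{t^2/(8m)}$. □
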